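\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbf A}\newcommand{\F}{\mathbf F}\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}\newcommand{\R}{\mathbf R}\newcommand{\G}{\mathbf G}
\newcommand{\bp}{\mathbf p}\newcommand{\bY}{\mathbf Y}\newcommand{\bU}{\mathbf U}
\newcommand{\cM}{\mathcal M}\newcommand{\cU}{\mathcal U}\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fc}{\mathfrak c}\newcommand{\fn}{\mathfrak n}
\newcommand{\NP}{\mathrm{NP}}\newcommand{\HP}{\mathrm{HP}}\newcommand{\LP}{\mathrm{LP}}
\newcommand{\GNP}{\mathrm{GNP}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Bx}{\mathrm{Box}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
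\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notations}[theorem]{Notations}

\begin{document}
\title[Global Newton stratifications]{Global Newton stratifications for $L$-functions of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be an $n$-dimensional integral polytope containing the origin. We prove that for large $p$ the Newton polygon of every regular Laurent polynomial over $\bar\F_p$ with Newton polytope $\Delta$ equals $P+Q/(p-1)$, where $(P,Q)$ lies in a finite set depending only on $\Delta$. Suppose that the origin-less facets are simplices and carry only their vertex monomials. Then every Newton stratum is cut out by conditions independent of $p$ in a residue class, applied to boundedly many Frobenius conjugates of the coefficients and of certain explicit monomials in them. The term $P$ is constant on the strata of one stratification over $\Z$. We deduce a form of Zhu's theorem on global Hasse varieties which is uniform and needs neither her simplicial hypothesis nor her hypothesis on the monoid. Two examples show that its conclusions have to be modified in the way we modify them.
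\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Delta\subset\R^n$ is an integral convex polytope of dimension $n$ containing the origin, and $d=n!\,\mathrm{Vol}(\Delta)$. Let $S(\Delta)$ be the monoid of integral points in the cone of $\Delta$. The weight $w(u)$ of $u\in S(\Delta)$ is the least $c\ge0$ with $u\in c\Delta$. The Newton polytope of $f=\sum a_jx^j$ is the convex hull of its support and the origin. When this is $\Delta$, we call $f$ \emph{regular} if its restriction to each origin-less face has no critical point in the torus over an algebraic closure. Regular Laurent polynomials form a scheme $\cM(\Delta)$ over $\Z$. For $\bar f\in\cM(\Delta)(\F_q)$ put
$$
L^*(\bar f,T)=\exp\Big(\sum_{m\ge1}\frac{T^m}{m}\sum_{x\in(\F_{q^m}^*)^n}\zeta_p^{\mathrm{Tr}_{\F_{q^m}/\F_p}\bar f(x)}\Big).
$$
We view a polygon as the function sending $k\in\{0,\dots,d\}$ to the sum of its $k$ smallest slopes. The Hodge polygon $\HP(\Delta)$ has slope $\lambda$ with multiplicity the coefficient of $t^\lambda$ in $(1-t)^n\sum_{u\in S(\Delta)}t^{w(u)}$. Its slopes lie in $[0,n]$.

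\begin{theorem}[Adolphson--Sperber \cite{AS89}, Denef--Loeser \cite{DL91}]\label{T:basic}
The function $L^*(\bar f,T)^{(-1)^{n-1}}$ is a polynomial of degree $d$. Its $q$-adic Newton polygon $\NP(\bar f)$ lies on or above $\HP(\Delta)$ and has the same endpoints.
\end{theorem}

Let $J\subset S(\Delta)$ consist of points of weight $<1$, and let $V\subset\Delta\cap\Z^n$ be disjoint from $J$. Fix $c_j\in\Q$ such that $\sum_{j\in V}c_jx^j$ is regular with Newton polytope $\Delta$. Let $\A_V^J$ be the affine space of all
$$f=\sum_{j\in J}a_jx^j+\sum_{j\in V}c_jx^j.$$
By Grothendieck's specialization theorem \cite{Kat79}, this family has a lowest Newton polygon $\GNP(\A_V^J,\bar\F_p)$ in characteristic $p$, attained on a dense open set. The main theorem of Zhu \cite[Theorem 1.6]{Zhu12}, which addresses \cite[Conjectures 1.11 and 1.12]{Wan04}, assumes that the origin-less facets are simplices and that $J$ and the vertices generate $S(\Delta)$ up to finitely many points. It asserts that there is a dense open $\cU\subset\A_V^J$ over $\Q$, the complement of a \emph{global Hasse variety}, such that each $f\in\cU(\bar\Q)$ satisfies
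\begin{equation}\label{E:Zhu}
\NP(\bar f)=\GNP(\A_V^J,\bar\F_p)\ \text{ for large }p,\qquad \lim_{p\to\infty}\NP(\bar f)=\HP(\Delta).
\end{equation}

For generic polynomials in one variable, \eqref{E:Zhu} was proved in \cite{Zhu03,Zhu04}, and Blache and F\'erard \cite{BF07} computed the local Hasse varieties. Blache \cite{Bla11} treated sums of one-variable polynomials. Wan \cite{Wan93} proved generic ordinarity for large primes in a suitable residue class. Recently Ren \cite{Ren26} showed, for the full family of any $\Delta$, that the generic slopes belonging to Hodge slopes below one are within $O(1/p)$ of them. These results concern the open Newton stratum. For the other strata, Leng and Li \cite{LL14} obtained finitely many forms of Newton polygons in one variable, by an argument in which $[\F_q:\F_p]$ is fixed.

We treat all strata at once, in any dimension and over all finite fields. In the next three theorems the lower bound on $p$ does not depend on $\bar f$.

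\begin{theorem}\label{T:finite}
For every $\Delta$ there is a finite set of pairs $(P,Q)$ of functions $\{0,\dots,d\}\to\Q_{\ge0}$ such that, for all large $p$ and all $\bar f\in\cM(\Delta)(\bar\F_p)$,
$$\NP(\bar f)=P+\frac{Q}{p-1}$$
for one of these pairs. In particular the number of Newton strata is bounded as $p\to\infty$.
\end{theorem}

For large $p$ the pair is unique. We call $P$ the \emph{main term} and denote it by $\LP(\bar f)$.

Call $\Delta$ \emph{simplicial} if its origin-less facets are simplices. In that case let $\A(\Delta)\subset\cM(\Delta)$ consist of the $f$ whose only exponents of weight one are the vertices. Each $u\in S(\Delta)$ is uniquely a sum $\sum u_vv$ with $u_v>0$ over the vertices of an origin-less face, its \emph{support}; put $u_v=0$ for the other vertices. Let $D$ be a common denominator of all $u_v$, and let $\Bx$ be the finite set of $b\in S(\Delta)$ with all $b_v<1$. For $\bar f=\sum a_jx^j$ in $\A(\Delta)(\bar\F_p)$ put
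$$
\gamma_b=\prod_v\frac{a_v^{\lfloor pb_v\rfloor}}{\lfloor pb_v\rfloor!},\qquad
\mathbf a=\big(\bar f,(\gamma_b)_b\big)\in\A(\Delta)\times\G_m^{\Bx}.
$$
Powers of a point are taken coordinate by coordinate. The following theorem gives a global Hasse scheme for every Newton stratum.

\begin{theorem}\label{T:main}
Let $\Delta$ be simplicial and $c\in(\Z/D\Z)^*$.
\begin{enumerate}
\item There are an integer $m$ and constructible sets $\mathcal H_{P,Q}$ in the $\Z$-scheme $(\A(\Delta)\times\G_m^{\Bx})^m$ such that, for all large $p\equiv c\bmod D$ and all $\bar f\in\A(\Delta)(\bar\F_p)$,
$$
\NP(\bar f)=P+\frac Q{p-1}\iff(\mathbf a,\mathbf a^p,\dots,\mathbf a^{p^{m-1}})\in\mathcal H_{P,Q}.
$$
\item The $\Z$-scheme $\A(\Delta)$ has a finite partition into locally closed subsets such that, for large $p\equiv c\bmod D$, the polygon $\LP(\bar f)$ depends only on $c$ and on the part containing $\bar f$. In particular, for every $f\in\A(\Delta)(\bar\Q)$ the polygons $\NP(\bar f)$ converge along $p\equiv c\bmod D$. The limit is given by \eqref{E:limit}.
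\end{enumerate}
\end{theorem}

For the families $\A_V^J$ we obtain the following, with no hypothesis on $\Delta$ or on the monoid in parts (1) and (2).

\begin{theorem}\label{T:family}
There are a dense open $\cU\subset\A_V^J$ over some $\Z[1/N_0]$ and integers $C,m$ such that the following hold for all large $p$.
\begin{enumerate}
\item For every $\bar f\in\cU(\bar\F_p)$, the polygons $\NP(\bar f)$ and $\GNP(\A_V^J,\bar\F_p)$ have the same main term and differ by at most $C/p$.
\item There is a nonzero polynomial $h_p$ of degree $\le C$ such that $\NP(\bar f)=\GNP(\A_V^J,\bar\F_p)$ whenever $a=(a_j)_{j\in J}$ satisfies $h_p(a,a^p,\dots,a^{p^{m-1}})\neq0$.
\item Suppose $\Delta$ is simplicial and $\A_V^J\subset\A(\Delta)$. Then $\GNP(\A_V^J,\bar\F_p)$ converges along each class $p\equiv c\bmod D$. The limit is $\HP(\Delta)$ if and only if, for each break point $k$ of $\HP(\Delta)$, the determinant $\Phi_{c,k}\in\Q[a][[s]]$ of Section \ref{SS:box} is nonzero. In that case, at each break point and for all $\bar f\in\cU(\bar\F_p)$,
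$$
\NP(\bar f)(k)=\GNP(\A_V^J,\bar\F_p)(k)=\HP(\Delta)(k)+\frac{\ord_s\Phi_{c,k}}{D(p-1)}.
$$
\end{enumerate}
\end{theorem}

Both the Frobenius conjugates in (2) and the condition in (3) are needed, even under the hypotheses of \cite[Theorem 1.6]{Zhu12}.

\begin{examples}\label{EX}
In both families below $\Delta$ is a triangle, and the exponents generate $S(\Delta)$.

(a) Let $f=y^2/x+x^4/y+ax+by$. The Hodge slopes are $0,\frac37,\frac57,\frac67,\frac87,\frac97,\frac{11}7$. For $p\equiv-1\bmod7$ and all $a,b\in\F_p$, the polygon $\NP(\bar f)$ has the slope $1$. So the second assertion of \eqref{E:Zhu} fails for all $a,b\in\Q$.

(b) Let
$$f=x^4(y^8+y^{-8})+x^2(a_3y^3+a_1y+a_{-1}y^{-1}+a_{-3}y^{-3})+x\sum_{|i|\le2}b_iy^i.$$
For large $p\equiv3\bmod16$ the second slope is at least $\frac14+\frac1{2(p-1)}$, with equality exactly when $a_3a_{-1}^p+a_{-3}a_1^p\ne0$. The points over $\Q(\sqrt{-1})$ at which $a_3$ and $-a_{-3}$ are the complex conjugates of $a_1$ and $a_{-1}$ are Zariski dense. The first assertion of \eqref{E:Zhu} fails at each of them.
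\end{examples}

\begin{remark}
(1) In these examples $J$ omits some points of weight $<1$, so they do not bear on the special case \cite[Theorem 1.3]{Zhu12}.

(2) Our remaining hypotheses cannot be dropped. For $f=x_3(x_2^2-x_1^3-ax_1-b)$, the Hodge slopes $1,2$ become $\frac32,\frac32$ at supersingular primes. Curves with complex multiplication are dense, so Theorem \ref{T:family}(1) fails if $J$ contains a point of weight one. A curve over $\Q$ without complex multiplication has an infinite set of supersingular primes \cite{Elk87} of density zero \cite{Ser81}, so convergence along residue classes fails outside $\A(\Delta)$.

(3) We give no explicit bounds for the constants. We also do not decide whether the term $Q$ of the generic polygon depends only on a residue class of $p$.
\end{remark}

\begin{notations}
For general $\Delta$, let $D$ be a common denominator of the weights. Let $\sigma$ be the Frobenius of the Witt ring $\mathbf W$ of $\bar\F_p$. Choose $\pi,\varpi$ with $\pi^{p-1}=-p$ and $\varpi^D=\pi$, and let $\sigma$ fix $\varpi$. Put $\cO=\mathbf W[\varpi]$ and $\cO_0=\mathbf W[\varpi^{p-1}]$, with fraction fields $L$ and $L_0$. We normalize $\ord p=1$ and write $\epsilon=\ord\varpi=1/(D(p-1))$. The order of a matrix is the least order of an entry. For $\lambda\in\frac1D\Z$ put $\bp^\lambda=\varpi^{D(p-1)\lambda}$. Let
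$$\cK=\Big\{\sum c_i\tau^i\in\cO[[\tau]]:\ord c_i\ge\frac{i}{2Dp}\Big\}.$$
For an invertible matrix $A$ over $L$ put $A^{(m)}=\sigma^{m-1}(A)\cdots\sigma(A)A$. Its least slope is $\lambda(A)=\lim_m\frac1m\ord A^{(m)}$.
\end{notations}

\noindent{\bf Plan of the article.}
Section \ref{S:tool} attaches a differential equation to the line of multiples of $f$. Section \ref{S:dwork} shows that Frobenius respects its Galois group. The uniform estimate behind all our results is Theorem \ref{T:window}. The theorems and examples above are proved in Section \ref{S:proof}. The deformation method is Dwork's \cite{Dw64}, and the use of differential Galois groups for exponential sums in large characteristic goes back to Katz \cite{Kat90}. The average in \eqref{E:limit} is the one familiar from $\mu$-ordinary isocrystals \cite{RR96}.

\section{Weighted de Rham cohomology: a toolbox}\label{S:tool}

\subsection{Preliminaries}
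A \emph{family} is an integral affine scheme $X=\mathrm{Spec}\,R$, smooth of finite type over $\Z$, with a morphism to $\cM(\Delta)$. Let $F$ be the fraction field of $R$, and let $f=\sum a_jx^j$ be the resulting Laurent polynomial. To \emph{shrink} $X$ is to pass to a nonempty affine open subset; this includes discarding finitely many primes. After shrinking, finitely many objects of finite type over $F$ extend over $X$ with the same properties in every fibre. We use this freely. In particular, subspaces extend to free direct summands and algebraic groups to smooth group schemes.

Put $e_u=s^{Dw(u)}x^u$ and $\cR=\bigoplus_{u\in S(\Delta)}R[s]e_u$. This is a ring containing $s^Df$. It carries the commuting operators
$$
\cD_i=x_i\frac{\partial}{\partial x_i}+s^Dx_i\frac{\partial f}{\partial x_i},\qquad\theta=s\frac{\partial}{\partial s}+Ds^Df.
$$
Let $H=\cR/\sum_i\cD_i\cR$. In $\cR/s\cR$ we have $e_ue_{u'}=e_{u+u'}$ if $u,u'$ lie over a common origin-less face, and $e_ue_{u'}=0$ otherwise. For regular $f$ over any field, the Koszul complex of the $s^Dx_i\partial f/\partial x_i$ on this graded ring is acyclic except in top degree \cite{Kou76}, \cite[\S2]{AS89}.

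\begin{lemma}\label{L:basis}
After shrinking, $H$ is free over $R[s]$ with a basis $(e_r)_{r\in\cB}$ whose weights are the slopes of $\HP(\Delta)$. In $H$ we have $e_u=\sum_r\rho_{ru}(s)e_r$ with $\deg\rho_{ru}\le D(w(u)-w(r))$. If $\theta=s\frac d{ds}+B(s)$ in this basis, then $N=B(0)$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\cB$ index a monomial basis of the top Koszul cohomology. By induction on the weight and acyclicity, it gives a basis of $H$. The same induction for the operators $s^{-D}\cD_i$ expresses $x^u$ in terms of the $x^r$ with coefficients in $R[s^{-D}]$. This gives the degree bound.

Let $\delta$ be the smallest origin-less face whose cone contains $u$ (empty if $u=0$), and let $\ell=(\ell_i)$ be a linear form equal to $1$ on $\delta$. Modulo $s$,
$$\Big(\theta/D-\sum\ell_i\cD_i\Big)e_u=\sum_{w(j)=1}(1-\ell(j))a_je_je_u.$$
Only exponents with a strictly larger face occur on the right. Hence $N^{n+1}=0$.
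\end{proof}

\subsection{The Galois group}
There is a unique matrix $Y=1+\sum_{i\ge1}Y_is^i$ with $sY'+NY=YB$. It is computed from
\begin{equation}\label{E:Y}
(i+\ad N)Y_i=\sum_{h<i}Y_hB_{i-h},
\end{equation}
so $(i!)^{2n+1}Y_i$ has entries in $R$. Put $\bY=\exp(N\log s)Y$. The columns of $\bY^{-1}$ are the horizontal sections of $H$. The differential Galois group $G\subset\GL_{d,F}$ consists of the $g$ such that $g\bY$ satisfies all polynomial relations over $F(s)$ that $\bY$ satisfies; see \cite[Chapter 1]{PS03}. Let $\fg$ be its Lie algebra.

\begin{lemma}\label{L:galois}
\begin{enumerate}
\item $G$ is connected and $N\in\fg$.
\item Let $Z\in\GL_d(F[s])$ with $Z(0)=1$. A regular function on $\GL_{d,F}$ that vanishes at $\bY Z^{-1}$ vanishes on $G$.
\item Let $E$ be a finite direct sum of tensor powers of $F^d$, and let $y_0\in E$ span a $G$-stable line. There is $\chi\in sF[s]$ of degree $\le D$ such that $y=e^\chi Y^{-1}y_0$ is a polynomial. Put $E_\chi=\{h_0\in E:e^\chi Y^{-1}h_0\in E[s]\}$. Then $E_\chi\cap\ker N$ is the eigenspace of $G$ containing $y_0$.
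\end{enumerate}
\end{lemma}

\begin{proof}
(1) An algebraic function in the Picard--Vessiot field is unramified on $\G_m$ and lies in $\bar F((s))$, so it is rational. Translating $\log s$ shows $N\in\fg$.

(2) The function vanishes at $g\bY Z^{-1}$ for $g\in G$. Set $s$ and the symbol $\log s$ equal to zero.

(3) By (1), $N$ kills all eigenvectors of $G$. So $Y^{-1}y_0$ is horizontal, and the ratios of its coordinates are invariant, hence rational. Thus it is a multiple of a polynomial vector $y$ with coprime coordinates and $y(0)=y_0$. Coprimality gives $\theta y=s\chi'y$ with $\chi\in sF[s]$. In the basis $(x^r)$ the matrix of $\theta$ has entries in $s^DF[1/s]$, so $\deg\chi\le D$. For $h_0\in\ker N$, the series $e^\chi Y^{-1}h_0$ is invariant, hence rational, exactly when $h_0$ is in the eigenspace. It is then a polynomial, as its differential equation has no singularity in $\G_m$.
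\end{proof}

\subsection{Gradings for simplicial $\Delta$}\label{SS:box}
Let $X$ map to $\A(\Delta)$. We use a decomposition modelled on that of orbifold Chow rings \cite{BCS05}. On $\cR/s\cR$ the operators $\partial_ve_u=u_ve_u+a_ve_ve_u$ commute, and $\cD_i=\sum_vv_i\partial_v$. Let $b\in\Bx$ and let $\partial^\mu$ be a monomial. If the supports of $\mu$ and $b$ lie on a common origin-less face, then $\partial^\mu e_b$ is a unit times $e_{b+\sum\mu_vv}$ plus terms of lower weight. Otherwise it is zero. Therefore
$$H/sH=\bigoplus_{b\in\Bx}H_b,\qquad H_b=\bigoplus_{i\ge0}H_b^i,$$
where $H_b$ is the graded quotient of $R[\partial_v]$ by these vanishing monomials and the linear forms $\sum_vv_i\partial_v$. It depends only on the support of $b$.

Choose monomial bases $\partial^\mu e_b$ accordingly. They differ from a basis as in Lemma \ref{L:basis} by a matrix that is independent of $s$ and preserves the filtration by weight. We make this change of basis in $H$; it affects none of the statements below. This basis works on all of $\A(\Delta)$ outside finitely many primes.

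For $c\in(\Z/D\Z)^*$ put $c*b=\sum\{cb_v\}v$. Let $W_c$ act on $H^i_{c*b}$ by the scalar $w(b)+i$. The eigenvalues of each $W_c$ are the slopes of $\HP(\Delta)$. For a break point $k$ of $\HP(\Delta)$, let $\Phi_{c,k}(s)$ be the minor of $Y$ whose rows belong to the $k$ least eigenvalues of $W_c$ and whose columns belong to the $k$ least eigenvalues of $W_1$.

\section{Dwork theory and the Galois group}\label{S:dwork}

A \emph{point} of a family is a homomorphism $\xi:R\to\mathbf W$, for any $p$. By smoothness, every $\bar\F_p$-point lifts to one. A subscript $\xi$ denotes specialization. We call $(\xi,\eta)$ a \emph{Frobenius pair} if $\eta(a)\equiv\xi(a)^p\bmod p$ for all $a\in R$; an example is $(\xi,\sigma\xi)$. Put $W=\mathrm{diag}(w(r))_{r\in\cB}$.

\subsection{The Frobenius matrix}

\begin{proposition}\label{P:frob}
After discarding finitely many primes, each Frobenius pair has a matrix $\alpha(\tau)=\beta u(\tau)$ with the following properties. Write $A_{\xi\eta}=\alpha(1)$.
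\begin{enumerate}
\item $\beta=\bp^WU$ with $U\in\GL_d(\cO_0)$, and $u\in\GL_d(\cK)$ with $u(0)=1$.
\item $\alpha(\tau)=Y_\eta(\varpi\tau^p)^{-1}\beta\,Y_\xi(\varpi\tau)$, and $\beta N_\xi=pN_\eta\beta$.
\item For $\xi'\equiv\xi\bmod p$ there are $T_{\xi\xi'}\in\GL_d(\cO)$ with $A_{\xi'\eta'}=T_{\eta\eta'}A_{\xi\eta}T_{\xi\xi'}^{-1}$.
\item $\NP(\bar f_\xi)(k)=\lambda(\wedge^kA_{\xi,\sigma\xi})$.
\end{enumerate}
The matrix $\beta$ depends only on the terms of weight one in $f_\xi$ and $f_\eta$.
\end{proposition}

\begin{proof}
Put $t=\tau^D$ and $\Theta=\exp(\pi tf_\xi(x)-\pi t^pf_\eta(x^p))=\sum\Theta_{j,i}x^jt^i$. Here $i\ge w(j)$ and $\Theta_{j,i}\in\pi^i\mathbf W[1/p]$. Dwork's estimate \cite{Dw62} gives $\ord\Theta_{j,i}\ge i(p-1)/p^2$. Let $\psi(x^j)=x^{j/p}$ if $p\mid j$, and $0$ otherwise. Consider $\psi\circ\Theta$, with $s=\varpi\tau$ in the source and $s=\varpi\tau^p$ in the target. The coefficient of $e_r$ in the image of $e_u$ is
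\begin{equation}\label{E:entry}
\sum_i\Theta_{pr-u,i}\,\varpi^{D(w(u)-w(r))}\tau^{D(i+w(u)-pw(r))}.
\end{equation}
The exponents of $\tau$ are nonnegative, and the coefficient of $\tau^h$ has order at least
\begin{equation}\label{E:bound}
\Big(1-\frac3p\Big)\Big(w(r)+\frac h{Dp}\Big).
\end{equation}
So $\psi\circ\Theta$ acts on the $p$-adic completions. It intertwines $\cD_i$ with $p\cD_i$ and $\theta$ with $p\theta$. Let $\alpha(\tau)$ be the induced matrix on $H$, and $\beta=\alpha(0)$. By the degree bound in Lemma \ref{L:basis}, row $r$ of $\alpha$ still satisfies \eqref{E:bound}. The constant term of \eqref{E:entry} lies in $L_0$ and involves only coefficients of weight one, as do the $\rho_{ru}(0)$. Since $L_0$ has value group $\frac1D\Z$, the matrix $U=\bp^{-W}\beta$ is integral for large $p$.

The matrix $M=Y_\eta(\varpi\tau^p)\alpha Y_\xi(\varpi\tau)^{-1}$ satisfies $\tau M'+pN_\eta M=MN_\xi$. By nilpotence it is constant, which proves (2). Hence $\bp^{-W}\alpha\equiv UY_\xi(\varpi\tau)\bmod\tau^p$. Using \eqref{E:bound} for $h\ge p$, we see that $\bp^{-W}\alpha$ has entries in $\cK$ when $p\ge6nD+6$.

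For (3), let $T_{\xi\xi'}$ be induced by multiplication by $\exp(\pi(f_\xi-f_{\xi'}))$, a unit of the completion.

At $\tau=1$ the completed Koszul complex of the $\cD_i$ is acyclic except in top degree, because it is so modulo $\varpi$. If $\xi$ takes values in $W(\F_{p^a})$, Dwork's trace formula then gives $L^*(\bar f_\xi,T)^{(-1)^{n-1}}=\det(1-TA_{\xi,\sigma\xi}^{(a)})$, as in \cite{AS89}. With (3) this proves (4). Finally $\bp^{-W}\alpha(1)\equiv U\bmod\varpi$, and its determinant is a unit by (3) and the equality of endpoints in Theorem \ref{T:basic}. This proves (1).
\end{proof}

\subsection{Frobenius respects the Galois group}
The next proposition, like Lemma \ref{L:galois}, holds with the same proof for the direct sum of the modules attached to finitely many morphisms $X\to\cM(\Delta)$.

\begin{proposition}\label{P:normal}
After shrinking, $\beta G_\xi\beta^{-1}=G_\eta$ for every Frobenius pair.
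\end{proposition}

\begin{proof}
By Chevalley's theorem, $G$ is the stabilizer of a line $Fy_0$ as in Lemma \ref{L:galois}(3). So $G$ is the group of matrices acting by a scalar on $E_\chi\cap\ker N$. As $\beta$ carries $\ker N_\xi$ to $\ker N_\eta$, it suffices to show that $\beta E_{\chi,\xi}\subset E_{\chi,\eta}$.

\emph{Step 1: $\chi=\lambda s^D$ for some $\lambda$.} By \eqref{E:Y}, the radius of convergence $\varrho$ of $Y_\xi(\varpi\tau)$ is positive. Proposition \ref{P:frob}(2) with $\eta=\sigma\xi$ gives $\varrho\ge\min(1,\varrho^{1/p})$, so $\varrho\ge1$. Thus $e^\chi y_0=Yy$ converges at $\xi$ for $\ord s>\epsilon$. Choose $\xi$ at which the nonzero coefficients of $\chi$ are units. If the lowest term $\chi_is^i$ had $i<D$, then $\exp(\chi_is^i)$ would converge for $\ord s>1/((i+1)(p-1))$, which is false.

\emph{Step 2: overconvergent solutions.} For $h_0\in E_\xi\otimes L$ write $h=e^\chi Y^{-1}h_0=\sum h_is^i$ and
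$$\nu(h)=\inf_i\Big(\ord(h_i\varpi^i)-\frac i{2Dp}\Big).$$
Let $O_\xi\supset E_{\chi,\xi}\otimes L$ be the space on which $\nu>-\infty$. Let $\delta_\xi\ge0$ be the supremum of $\ord h_0-\nu(h)$ on $O_\xi-\{0\}$. It is finite, since all norms on $O_\xi$ are equivalent. If $\tilde h$ is the series at $\eta$ with $\tilde h_0=\beta h_0$, then
$$\tilde h(\varpi\tau^p)=\exp\big(\pi(\lambda_\eta t^p-\lambda_\xi t)\big)\,\alpha(\tau)\,h(\varpi\tau).$$
The exponential lies in $\cK$ by Dwork's estimate. So $\ord(\tilde h_i\varpi^i)\ge\nu(h)+i/(2D)$, and $\beta O_\xi\subset O_\eta$. Choose $b$ independent of $p$ with $\ord\beta^{-1}\ge-b$ on $E$. Then
\begin{equation}\label{E:gain}
\ord(\tilde h_i\varpi^i)\ge\ord\tilde h_0-b-\delta_\xi+\frac i{2D}.
\end{equation}

\emph{Step 3: they are polynomials.} Take $\eta=\sigma\xi$. Then $O_\eta=\sigma O_\xi$, so $\beta O_\xi=O_\eta$ and $\delta_\eta=\delta_\xi$. Write $e^\chi Y^{-1}=\sum K_is^i$. For $i<p$ the matrix $K_i$ is integral, so $\ord\tilde h_i\ge\ord\tilde h_0$. Using \eqref{E:gain} for $i\ge p$ gives
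$$\delta_\xi\le\max\Big(0,\ \delta_\xi+b-\frac{p-1}{2D}\Big).$$
Hence $\delta_\xi=0$ for large $p$.

Fix $i_0>4Db$ exceeding the degrees of the polynomials attached to $E_\chi$. Then $E_\chi=\bigcap_{i_0\le i\le i_1}\ker K_i$ for some $i_1$. Shrink so that this holds in every fibre. If $\tilde h_0\in O_\eta$ has order $0$, then \eqref{E:gain} gives $\ord(K_i\tilde h_0)\ge i/(4D)-b>0$ in this range. So $\tilde h_0$ reduces into the reduction of $E_{\chi,\eta}$. Comparing dimensions gives $O_\eta=E_{\chi,\eta}\otimes L$. Every point has the form $\sigma\xi$, so this holds at every point, and Step 2 finishes the proof.
\end{proof}

\subsection{Reduced forms of bounded degree}
Let $\fn_i$ be the space of matrices whose $(r,u)$ entry vanishes unless $w(u)-w(r)\ge i/(2D)$. The matrices $1+\sum_{i\ge1}Z_is^i$ with $Z_i\in\fn_i$ form a finite-dimensional unipotent group $\cZ$. We show that a reduced form of $H$, in the sense of Kolchin and Kovacic, can be reached inside $\cZ$.

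\begin{proposition}\label{P:reduced}
There is $Z\in\cZ(F)$ with $YZ^{-1}\in G(F[[s]])$.
\end{proposition}

\begin{proof}
Choose a complement $\fc$ of $\fg$ in $\mathfrak{gl}_d$ with $\fc\cap(\fg+\fn_i)=\fc\cap\fn_i$ for all $i$. Multiplication $G\times(1+\fc)\to\GL_d$ is \'etale at the identity. So $Y=gZ$ with $g\in G(F[[s]])$ and $Z=1+\sum Z_is^i$, $Z_i\in\fc$.

With $y_0$ as in the last proof, $Zy\in F[[s]]y_0$. Take a linear map $\ell:E\to\fc$ that kills $y_0$ and is a left inverse of the Lie algebra action $\fc\to\fc y_0$. The equation $\ell(Zy)=0$ expresses each $Z_i$ as a polynomial in the earlier ones. So after shrinking all $Z_i$ have entries in $R$.

We prove $Z_i\in\fn_i$ by induction on $i$. By Propositions \ref{P:frob}(2) and \ref{P:normal},
$$\beta^{-1}Z_\eta(\varpi\tau^p)\beta\cdot u(\tau)\cdot Z_\xi(\varpi\tau)^{-1}\in G_\xi(L[[\tau]]).$$
For $h<i$ we have $\ord(\beta^{-1}Z_{h,\eta}\beta)\ge h/(2D)$. Thus, modulo $\tau^{pi+1}$, this product is a matrix over $\cK$ plus $\beta^{-1}Z_{i,\eta}\beta\,\varpi^i\tau^{pi}$. Rescale $\tau$ by an element of order $1/(2Dp)$. The product becomes an integral point of $G_\xi$ modulo $\tau^{pi}$. By smoothness it has an integral lift modulo $\tau^{pi+1}$, and two lifts differ by an element of the Lie algebra. Conjugating back by $\beta$ gives
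$$\varpi^iZ_{i,\eta}\in\fg_\eta\otimes\bar L+\bp^WM\bp^{-W}\quad\text{for some $M$ with }\ord M\ge i/(2D).$$
The entries of $\bp^WM\bp^{-W}$ outside the positions allowed in $\fn_i$ have order at least $1/(2D)$. So a linear form killing $\fg+\fn_i$ takes on $Z_i$ a value that is a non-unit at every point with $p$ large. This value must be zero. Hence $Z_i\in\fc\cap\fn_i$.
\end{proof}

From now on, unless stated otherwise, we shrink $X$ and change the basis of $H$ by $Z$. This preserves $\beta$, $N$, $G$ and Proposition \ref{P:frob}, because $\bp^{-W}Z_\eta(\varpi\tau^p)\bp^W\in\GL_d(\cK)$. In the new basis
\begin{equation}\label{E:reduced}
Y\in G(F[[s]]),\qquad u\in G_\xi(\cK),\qquad u\equiv Y_\xi(\varpi\tau)\bmod\tau^p.
\end{equation}

\begin{lemma}\label{L:irred}
Let $I=E'/E''$ be an absolutely irreducible subquotient of the $G$-module $\wedge^kF^d$. After shrinking, the following holds at every scheme point $\zeta$ of $X$ of characteristic zero. The Galois group of $H_\zeta$ lies in $G_\zeta$ and acts absolutely irreducibly on $I_\zeta$.
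\end{lemma}

\begin{proof}
The inclusion follows from \eqref{E:reduced} and Lemma \ref{L:galois}(2). Suppose the action is reducible. Apply Proposition \ref{P:reduced} to an open part of the closure of $\zeta$. It gives a geometric point $Z$ of $\cZ$ over $\zeta$ and a subspace strictly between $E''$ and $E'$ that is stable under the coefficients of $ZBZ^{-1}-sZ'Z^{-1}$. As $\cZ$ has finite dimension, the existence of such a pair is a constructible condition on $\zeta$. By Lemma \ref{L:galois}(2) it fails at the generic point.
\end{proof}

\section{Uniform estimates of slopes}\label{S:estimate}

We use two elementary facts. First, let $A$ be integral of size at most $l$ and invertible over $L$ (or $L_0$). Then $l!\,\lambda(A)$ lies in the value group of $L$ (or $L_0$), and
\begin{equation}\label{E:Katz}
(m-l+1)\lambda(A)\le\ord A^{(m)}\le m\lambda(A).
\end{equation}
This is Katz's basic slope estimate \cite[\S1.4]{Kat79}. The lower bound holds because every vector satisfies a monic relation of degree $\le l$ under the semilinear operator, with $i$-th coefficient of order $\ge i\lambda(A)$.

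Second, let $\phi(\tau)$ be a matrix over $\cK$ with $\phi\equiv\Psi(\varpi\tau)\bmod\tau^p$, where $\Psi$ has entries in $\cO_0[s]/(s^p)$. Let $\bar\Psi$ be its reduction over $\bar\F_p$. Then
\begin{equation}\label{E:trunc}
\ord\phi(1)=\epsilon\,\ord_s\bar\Psi\quad\text{as soon as one side is less than }1/(2D).
\end{equation}
Indeed, the tail of $\phi$ and the non-unit coefficients of $\Psi$ contribute order $\ge1/(2D)$, and the other terms have distinct orders.

\subsection{Isotypic decomposition}
Fix $k$, and let $\mathcal A$ be the algebra spanned by $\wedge^kG$. Filter $\wedge^kF^d$ by the powers of the radical of $\mathcal A$, and split each layer into isotypic components. Replace $X$ by an \'etale $X$-scheme, whose image is dense and open, so that the graded module becomes $\bigoplus_\rho I_\rho\otimes M_\rho$ over $R$. Here the $I_\rho$ are absolutely irreducible, and $G$ acts trivially on $M_\rho$. Shrink so that Lemma \ref{L:irred} holds for all $I_\rho$.

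A matrix $\phi$ with $\phi G_\xi\phi^{-1}=G_\eta$ conjugates $\mathcal A_\xi$ to $\mathcal A_\eta$. So it permutes the indices $\rho$ and acts on each component by a tensor product $\phi^I\otimes\phi^M$. We normalize $\ord\phi^I=0$. If $\phi\in\GL_d(\cO)$, then $\phi^I$ is an isometry. By \eqref{E:reduced}, for $A=\beta u(1)$ we may take $A^I=\beta^Iu(1)$ and $A^M=\beta^M$, with $\beta^I$ and $\beta^M$ over $\cO_0$.

For the pair $(\xi,\sigma\xi)$ and an orbit $o$ of the permutation, let $A_o^I$ and $\beta_o^M$ be the resulting matrices on $\bigoplus_{\rho\in o}I_\rho$ and $\bigoplus_{\rho\in o}M_\rho$. Slopes add in tensor products, so
\begin{equation}\label{E:split}
\NP(\bar f_\xi)(k)=\min_o\big(\lambda(\beta_o^M)+\lambda(A_o^I)\big).
\end{equation}
Put $l=2^d$, which bounds all sizes. The first summand lies in the finite set $[0,nk]\cap\frac1{l!D}\Z$.

\subsection{Boundedness of the irreducible part}

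\begin{theorem}\label{T:window}
There is $C$ such that $0\le\lambda(A^I_o)\le C/p$ for all $p>C$, all points $\xi$ and all orbits $o$.
\end{theorem}

\begin{proof}
Let $\xi_0,\dots,\xi_l$ be any lifts of $\bar\xi,\bar\xi^p,\dots,\bar\xi^{p^l}$. Let $A_j=\beta_ju_j(1)$ belong to $(\xi_j,\xi_{j+1})$. Starting from an index $\rho$, we get maps $A_j^I:I_j\to I_{j+1}$. The order of $A^I_{l-1}\cdots A^I_0$ does not depend on the lifts. Indeed, $T_{\xi\xi'}=A_{\xi'\eta}^{-1}A_{\xi\eta}$ lies in $\GL_d(\cO)$ and conjugates $G_\xi$ to $G_{\xi'}$. By \eqref{E:Katz} with $m=l$, this order is at least $\lambda(A_o^I)$.

If the theorem is false, there is therefore a sequence of tuples $(\bar\xi,\dots,\bar\xi^{p^l})$ with
$$p\to\infty,\qquad p\cdot\ord(A^I_{l-1}\cdots A^I_0)\to\infty.$$

\emph{Step 1: a joint Galois group.} Among the closed subsets of $X^{l+1}$ containing infinitely many terms, take a minimal one, $X'$, and keep only these terms. Then $X'$ is irreducible and dominant over $\Z$, and each nonempty open subset contains almost all terms. So we may shrink $X'$ to a family, lift the terms to points of $X'$, and assume that the indices of $I_0,\dots,I_l$ are constant.

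The projections to the first $l$ and the last $l$ factors send each term to the same closed point of $X^l$. Hence their images have the same closure $X''$. The two projections of a lifted term form a Frobenius pair of $X''$.

Let $\Gamma$ be the Galois group of the direct sum of the $l+1$ pull-backs of $H$ to $X'$. Its images $\Gamma'$ and $\Gamma''$ in the first and last $l$ factors are the two pull-backs of the Galois group over $X''$. By Proposition \ref{P:normal} for $X''$, the matrix $(\beta_0,\dots,\beta_{l-1})$ conjugates $\Gamma'$ onto $\Gamma''$ at almost all terms. By Lemma \ref{L:irred}, each $I_j$ is absolutely irreducible under $\Gamma$.

\emph{Step 2: a nonzero product.} A Borel subgroup of the connected group $\Gamma$ fixes a unique line in each $I_j$. So $\Gamma$ has a unique closed orbit $\Omega\subset\prod_{j=0}^l\mathbf P(I_j)$. Shrink $X'$ so that $\Omega$ is smooth and projective, its geometric fibres are irreducible orbits, and the $I_j$ are irreducible in every geometric fibre. The projections $\Omega'$ and $\Omega''$ of $\Omega$ are the unique closed orbits of $\Gamma'$ and $\Gamma''$. Hence $(\beta_j^I)_j$ maps $\Omega'(\bar L)$ to $\Omega''(\bar L)$.

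Each reduction $\bar\beta_j^I$ is nonzero, and the special fibre of $\Omega$ projects into no hyperplane of $\mathbf P(I_j)$. As this fibre is irreducible, there is $([y_j])\in\Omega(\mathbf W)$ with $\bar\beta^I_j\bar y_j\ne0$ for all $j<l$. The point $([\beta_j^Iy_j])$ of $\Omega''(\bar L)$ lifts to $\Omega(\bar L)$. Reduce this lift and use transitivity on the special fibre. We get $(g_j)\in\Gamma(\bar\F_p)$ with $g_{j+1}\bar\beta_j^I\bar y_j\in\bar\F_p^*\,\bar y_{j+1}$ for all $j<l$. Therefore
$$\bar\beta^I_{l-1}g_{l-1}\cdots\bar\beta^I_0g_0\ne0.$$

\emph{Step 3: a bounded order of vanishing.} By Lemma \ref{L:galois}(2), the image of $\Gamma$ in $\bigotimes_{j<l}\mathrm{End}(I_j)$ lies in the span of the coefficients of $\bigotimes_{j<l}\bY_{\xi_j}$, viewed as a series in $s$ and $\log s$. Those of degree $\le C'$ in $s$ suffice, for some $C'$. After shrinking $X'$ this holds in every fibre. The product in Step 2 is multilinear in the $g_j$, so
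$$\bar\beta_{l-1}^I\bar\bY_{\xi_{l-1}}\cdots\bar\beta_0^I\bar\bY_{\xi_0}\not\equiv0\bmod s^{C'+1}.$$
From $\beta N_\xi=pN_\eta\beta$ we get $\bar\beta_j^I\bar N_{\xi_j}=0$, so we may replace $\bY$ by $Y$ here. Apply \eqref{E:trunc} to $\beta^I_{l-1}u_{l-1}(\tau)\cdots\beta^I_0u_0(\tau)$. It gives $\ord(A^I_{l-1}\cdots A^I_0)\le C'\epsilon$ for almost all terms, a contradiction.
\end{proof}

This bound turns into an exact formula. For $\xi_j=\sigma^j\xi$, consider the map with source $I_\rho$
$$\Psi_\rho(s)=\bar\beta^I_{m-1}\bar Y_{\xi_{m-1}}(s)\cdots\bar\beta_0^I\bar Y_{\xi_0}(s)\bmod s^p.$$

\begin{corollary}\label{C:exact}
There is $m$ such that, for all large $p$, all $\xi$ and all $\rho\in o$, the order $\ord_s\Psi_\rho$ is bounded independently of $p$ and $\xi$, and
$$\lambda(A_o^I)=\frac{\epsilon}{l!}\Big\lceil\frac{l!}{m}\ord_s\Psi_\rho\Big\rceil.$$
\end{corollary}

\begin{proof}
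Let $m>l\cdot l!\,CD$ be a multiple of $l!$, and put $\lambda=\lambda(A_o^I)$. The $m$-th iterate preserves $I_\rho$ and has least slope $m\lambda$ there. By \eqref{E:Katz} its order on $I_\rho$ lies between $(m-l+1)\lambda$ and $m\lambda\le mC/p$. By \eqref{E:trunc} this order is $\epsilon\ord_s\Psi_\rho$. Now use $\lambda\in(\epsilon/l!)\Z$ and $l\lambda/m<\epsilon/l!$.
\end{proof}

\section{Hasse polynomials and proof of main theorems}\label{S:proof}

\subsection{Arbitrary polytopes}

\begin{proof}[Proof of Theorem \ref{T:finite}]
In \eqref{E:split} the first summand lies in a finite set. By Corollary \ref{C:exact}, so does $p-1$ times the second. Hence the theorem holds on a dense open subset of each irreducible closed subset of $\cM(\Delta)$ that is dominant over $\Z$. The other irreducible closed subsets lie over single primes. Noetherian induction finishes the proof.
\end{proof}

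\begin{proof}[Proof of Theorem \ref{T:family}(1),(2)]
Take $X$ open in $\A_V^J$. By Proposition \ref{P:frob}, $\beta$ depends only on $p$. Fix $\xi$. Then $\fg_\eta=\beta\fg_\xi\beta^{-1}$ is constant as $\eta$ runs over a residue disc, which is Zariski dense. So the connected group $G$ is defined over $\Q$.

We can therefore choose the $I_\rho$ and $M_\rho$ over a number field $K$, and apply Section \ref{S:estimate} to $\cU\otimes\cO_K$ for a dense open $\cU$. Fix an embedding $\cO_K\to\mathbf W$. The matrices $\beta^I_j$ and $\beta^M_o$ are then independent of $a$. By \eqref{E:split} and Theorem \ref{T:window}, the main term is constant on $\cU(\bar\F_p)$. This set contains a point with the generic polygon, which proves (1).

Now regard $\xi_0,\dots,\xi_{m-1}$ in $\Psi_\rho$ as independent variables. For each $k$ and $\rho$, pick a nonzero entry of the lowest nonzero coefficient of $\Psi_\rho$. By Corollary \ref{C:exact} it is a rational function of bounded degree. Let $h_p$ be the product of their numerators and of a fixed nonzero polynomial vanishing outside $\cU$. Then $\NP(\bar f)$ is constant where $h_p(a,\dots,a^{p^{m-1}})\ne0$. This open set is nonempty for $p>\deg h_p$, so the constant value is the generic polygon.
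\end{proof}

\subsection{Simplicial polytopes}
Let $X$ map to $\A(\Delta)$, so that $W=W_1$. Call a matrix \emph{raising} if it differs from the identity by a map sending each $H_b^i$ into $\bigoplus_{h>i}H_b^h$.

\begin{lemma}\label{L:U}
We have $U=U^0U^1$, where $U^1$ is raising, $U^0$ maps $H^i_{p*b}$ onto $H_b^i$, and
$$U^0(\partial^\mu e_{p*b})\equiv(-1)^{|\mu|}\gamma_b\,\partial^\mu e_b\bmod\varpi.$$
In particular $W_cU^0=U^0W_{cp}$. After shrinking, every $W_c$ normalizes $\fg$, the matrix $U^0$ conjugates $G_\xi$ to $G_\eta$, and $U^1$ normalizes $G_\xi$.
\end{lemma}

\begin{proof}
Write $\exp(\pi(a_{v,\xi}z-a_{v,\eta}z^p))=\sum\kappa_{v,i}z^i$, with $\kappa_{v,i}=0$ unless $i\in\Z_{\ge0}$. The constant term of \eqref{E:entry} is $\varpi^{D(w(u)-w(r))}\prod_v\kappa_{v,pr_v-u_v}$. So $\beta$ maps $H_{p*b}$ to $H_b$. The recurrence
$$i\kappa_{v,i}=\pi a_{v,\xi}\kappa_{v,i-1}-p\pi a_{v,\eta}\kappa_{v,i-p}$$
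gives $\beta\partial_v=p\partial_v\beta$. For $u=p*b$ the term $r=b$ is $\bp^{w(b)}$ times a lift of $\gamma_b$, and by \eqref{E:bound} the other terms have larger order. Taking for $U^0$ the degree-preserving part of $U$ proves the first assertion.

Let $p\equiv1\bmod D$ and $\xi=\eta\in X(\Z_p)$. By Chebotarev's theorem the reductions of such points are dense in $X$. Here $U^0$ commutes with $W$. The limit $M=\lim_i\beta^i(\bp^WU^0)^{-i}$ exists, is congruent to $1$ modulo $p$, and conjugates $\bp^WU^0$ to $\beta$. Thus $MWM^{-1}$ acts on each generalized eigenspace of $\beta$ by the order of the eigenvalue. So $\ad(MWM^{-1})$ is a polynomial in $\mathrm{Ad}\,\beta$, and it preserves $\fg_\xi$. Reducing modulo $\varpi$ and using density, we see that $W_1$ normalizes $\fg$.

It follows that $U$ conjugates $G_\xi$ to $G_\eta$ for every Frobenius pair. Hence $U^{-1}W_1U=(U^1)^{-1}W_pU^1$ normalizes $\fg_\xi$. So does its component of weight zero for $\ad W_1$, which is $W_p$. Every class $c$ contains infinitely many primes, so every $W_c$ normalizes $\fg$. Finally $U^0=\lim_{z\to0}z^{DW_1}Uz^{-DW_p}$ conjugates $G_\xi$ to $G_\eta$.
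\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Noetherian induction it suffices to work on a dense open subset $X_0$ of an irreducible closed subset of $\A(\Delta)$ that is dominant over $\Z$. We arrange \eqref{E:reduced} on $X_0$, and let $X\to X_0$ be \'etale as in Section \ref{S:estimate}.

Let $\mathbf T$ be the torus generated by the cocharacters $z^{DW_c}$. Let $\mathbf N$ be the unipotent group of raising matrices that normalize $G$. Then $G^+=G\mathbf N\mathbf T$ is connected, and $G^+/G$ is solvable. We may assume that $\wedge^kF^d$ has a composition series under $G^+$, defined over $R$, with absolutely irreducible factors $I$. On such a factor $G^+$ acts through a reductive group with scalar centre, whose derived group lies in the image of $G$. So $I$ is irreducible under $G$, and we may identify it with some $I_\rho$. Let $h_c(I)$ be the least eigenvalue of $W_c$ on $I$, and let $\Pi_c$ be the projector onto its eigenspace.

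Take $\xi_j=\sigma^j\xi$ and $\bU_j=U^0_{j-1}\cdots U^0_0\in\GL_d(\cO_0)$. For $p\equiv c\bmod D$, Lemma \ref{L:U} gives
$$
\bU_{j+1}^{-1}A_j\bU_j=\bp^{W_{c^{j+1}}}\cdot\bU_j^{-1}U_j^1u_j(1)\bU_j\in G_\xi^+(L).
$$
On $I$ this is $\bp^{h_{c^{j+1}}(I)}$ times a matrix of order zero. By Schur's lemma, the latter is a unit times $(\bU^I_{j+1})^{-1}A_j^I\bU^I_j$. So a product of $i$ consecutive matrices of this kind has order $i\lambda(A_o^I)+O(1)$, where $o$ is the orbit of $\rho$.

An entry of a product of block triangular matrices is a sum over paths that change block a bounded number of times. Hence
\begin{equation}\label{E:exact}
\NP(\bar f_\xi)(k)=\min_I\Big(\frac1{\varphi(D)}\sum_{i=1}^{\varphi(D)}h_{c^i}(I)+\lambda(A_o^I)\Big),
\end{equation}
where $\varphi$ is Euler's function. By Theorem \ref{T:window},
\begin{equation}\label{E:limit}
\LP(\bar f_\xi)(k)=\min_I\frac1{\varphi(D)}\sum_{i=1}^{\varphi(D)}h_{c^i}(I).
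\end{equation}
Here $I$ may equally run over the composition factors of $\wedge^kF^d$ under $G\mathbf T$. This proves (2). For a single $f$ over a number field one may take for $G$ the Galois group of $f$ itself.

A raising matrix $M\in\mathbf N$ satisfies $\Pi_{c'}M=\Pi_{c'}$ on $I$ for all $c'$. So $\Psi_\rho$ has the same order in $s$ as
$$
\Pi_{c^m}\big(\bar\bU_{m-1}^{-1}\bar Y_{\xi_{m-1}}\bar\bU_{m-1}\big)\big|_I\ \cdots\ \Pi_{c}\big(\bar\bU_0^{-1}\bar Y_{\xi_0}\bar\bU_0\big)\big|_I,
$$
where $|_I$ denotes a diagonal block in a basis adapted to the composition series at $\bar\xi$. By Lemma \ref{L:U}, the coefficients of this series are regular functions, independent of $p$, of $\bar\xi\in X$ and of $(\mathbf a,\dots,\mathbf a^{p^{m-1}})\in(X_0\times\G_m^{\Bx})^m$. By Corollary \ref{C:exact} and \eqref{E:exact}, the pair $(P,Q)$ is determined by which of finitely many of them vanish. This is a constructible condition, and it is valid for every lift $\bar\xi\in X$ of $\bar f$. Forgetting $\bar\xi$ gives the part of $\mathcal H_{P,Q}$ lying over $X_0^m$.
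\end{proof}

\begin{proof}[Proof of Theorem \ref{T:family}(3)]
Convergence follows from part (1) and Theorem \ref{T:main}(2). For the rest, use the basis of Section \ref{SS:box} without the change by $Z$. Let $k$ be a break point and $p\equiv c\bmod D$.

By Lemma \ref{L:U}, the first $k$ rows of $U$ are supported on the columns of the $k$ least eigenvalues of $W_c$. So the first diagonal entry of $\wedge^kA$ is a unit times $\bp^{\HP(\Delta)(k)}\phi(1)$, where $\phi\in\cK$ and $\phi\equiv\Phi_{c,k}(\varpi\tau)\bmod\tau^p$. The rest of the first row has order $\ge\HP(\Delta)(k)$, and the other rows have order $\ge\HP(\Delta)(k)+1/D$. Rescale the first basis vector by a suitable power of $\varpi$. Then all entries but the first have order $\ge\HP(\Delta)(k)+1/(2D)$. By \eqref{E:trunc},
$$\NP(\bar f)(k)-\HP(\Delta)(k)=\epsilon\,\ord_s\Phi_{c,k}(\bar f;s)$$
as soon as one side is less than $1/(2D)$.

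If $\Phi_{c,k}=0$, the left side is therefore at least $1/(2D)$ for all $\bar f$. Otherwise remove from $\cU$ the zeros of the leading coefficient of $\Phi_{c,k}$. This gives the stated formula. By convexity, convergence at the break points implies convergence to $\HP(\Delta)$.
\end{proof}

\subsection{Proof of Examples \ref{EX}}
(a) The vertices are $0$, $(-1,2)$ and $(4,-1)$, and $w(i,j)=(3i+5j)/7$. Consecutive vectors among $(-1,2),(0,1),(1,0),(4,-1)$ are bases of $\Z^2$, so they generate $S(\Delta)$. The Hodge slopes are the weights of the seven elements of $\Bx$.

Let $a,b\in\F_p$. The edges through the origin are primitive. By the weight formula of \cite{DL91}, six reciprocal roots of $L^*(\bar f,T)^{-1}$ have absolute value $p$ and one has absolute value $1$. Since $f(-x,-y)=-f(x,y)$, this polynomial is real. So the last root is $\pm1$, and it is $1$ because the sum over $\F_p$ is congruent to $1$ modulo $\pi$. Hence $\det A=\pm p^6$. As $\det A=\det\beta\cdot\det u(1)$ and $u(1)\equiv1\bmod\varpi$, the sign does not depend on $a,b$.

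For $p\equiv-1\bmod7$, a Gauss sum over $\F_{p^2}$ of a character of order $7$ equals $p$, by Stickelberger's theorem. So at $a=b=0$ the polynomial is $(1-T)(1-p^2T^2)^3$, and the sign is minus. Six numbers of absolute value $p$, stable under complex conjugation and with product $-p^6$, must include $p$ and $-p$. These have slope $1$.

(b) Here $D=16$ and $w(i,j)=i/4$, and the points $(1,i)$ with $|i|\le2$ generate $S(\Delta)$. Use the basis $(e_b)_{b\in\Bx}$ without the change by $Z$. Let $f_0$ be the sum of the terms of weight $<1$. For the binomial $f-f_0$ the matrix $B$ is zero. So $Y$ is multiplication by $\exp(s^Df_0)=1+s^8\sum a_ie_{(2,i)}+O(s^{12})$, followed by reduction in the cohomology of $f-f_0$.

The span of the $e_b$ with $b\ne0$ is stable under $A$, and the quotient has slope $0$. For $p\equiv3\bmod16$ we have $p*(1,r)=(3,3r)$. So the entry of $A$ in row $(1,r)$ and column $(1,u)$ is
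$$\bp^{1/4}\varpi^8\big(\gamma_{(1,r)}a_{3r-u}+O(\varpi)\big),$$
where $a_i=0$ for $i\ne\pm1,\pm3$. The other rows with $b\neq0$ have order $\ge\frac12$. Rescale the five vectors $e_{(1,r)}$ so that all entries outside their block have order $\ge\frac38$.

The second slope is then at least $\frac14+8\epsilon$. Equality holds exactly when the matrix $(\gamma_{(1,r)}a_{3r-u})$ over $\bar\F_p$ is not semilinearly nilpotent. The only cycles of its graph are $0\to\pm1\to0$, and $\gamma_{(1,1)}=\gamma_{(1,-1)}$ by symmetry. So the condition is $a_3a_{-1}^p+a_{-3}a_1^p\ne0$. Finally, $p$ is inert in $\Q(\sqrt{-1})$, so the $p$-th power acts as complex conjugation, and this expression vanishes at the stated points. \qed

\end{document}
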